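\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Bases of Harmonic Polynomials]{Stable and Orthonormal Bases of Harmonic Polynomials for All Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite reflection group and a multiplicity $k\geq 0$ determine a Laplacian $\Delta_k$, an intertwining operator $V_k$ and a harmonic projection $\pi_k$. Let $\{Y_j\}$ be an orthonormal basis of ordinary spherical harmonics. We show that the $\Delta_k$-harmonic polynomials $\pi_kV_{k/2}Y_j$ form a Riesz basis with constants independent of the degree. Repeating the construction in $M$ steps gives a basis which is orthonormal up to an error $O(1/M)$, again uniformly in the degree, and the limit is an orthonormal basis. The limiting operator carries the ordinary angular momenta to the Dunkl angular momenta up to terms of lower order. The proof determines the weighted norm of every harmonic polynomial, within constant factors, from its values on the complex null cone.
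\end{abstract}

\maketitle

\section{Introduction}

The harmonic polynomials of a Dunkl Laplacian are the orthogonal polynomials on the sphere for a weight invariant under a finite reflection group. They are also the angular wave functions of the spin Calogero model. Polynomials of different degrees are orthogonal, so the problem is to find an orthogonal basis within each degree. Jacobi polynomials solve it for products of groups of rank one and two \cite{DX}. Dunkl \cite{D4} computed the two ``planar'' harmonic polynomials of each degree for type $B$, and later did the same for type $A$ \cite{D5}. In \cite{D4} he asked for a full orthogonal basis, with approximation theory and cubature in mind. He also reported that the natural self-adjoint operators $(x_iT_j-x_jT_i)^2$ have eigenvalues which are not rational in the parameters.

Two constructions of bases work for every group. One applies the intertwining operator $V_k$ to ordinary harmonics \cite{D2}. The other applies the harmonic projection $\pi_k$, which amounts to the Maxwell representation (Xu \cite{X2}; see \cite{DLOV} for monogenics). These bases are biorthogonal to each other. Xu \cite{X1} used this to give a method of orthonormalization, in which a matrix of the size of the whole space has to be treated anew in each degree. We will see that for irreducible groups of rank at least three both bases become far from orthogonal: the condition numbers of their Gram matrices grow like a power of the degree.

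The main observation of this paper is that the two distortions cancel when the intertwining operator is taken at half the multiplicity. The operator $\pi_kV_{k/2}$ and its inverse are bounded uniformly in the degree, for every finite reflection group and every $k\geq0$. Dividing the segment from $0$ to $k$ into more steps produces a product of intertwining operators and their inverses, reminiscent of the Wallis product, which converges to a unitary operator at a rate independent of the degree. Thus, for any prescribed accuracy, one finite formula, rational in the parameters, gives a basis which is orthonormal to that accuracy in all degrees.

This is not a closed form of hypergeometric type, such as \cite{D4} obtains for the planar polynomials. Exact orthogonality is reached only in the limit, and we do not compute the constants.

The method is to regard every harmonic polynomial as a superposition of planar ones. On the manifold of planes the operator $V_k$ turns out to behave like multiplication by an explicit function. Section 2 states the results, Section 3 develops the calculus on this manifold, and Section 4 contains the proofs of the theorems. The last section treats the ball, the simplex and the Calogero model.

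\section{Overview of Results}

Let $W$ be a finite reflection group on $\mathbf{R}^N$, $N\geq2$, with positive roots $R_+$ normalized by $|\alpha|^2=2$. The form $x\cdot y$ is extended bilinearly to $\mathbf{C}^N$. Put $|z|^2=z\cdot\bar z$, $\alpha(z)=\alpha\cdot z$ and $\sigma_\alpha z=z-\alpha(z)\alpha$. Fix a $W$-invariant multiplicity $k_\alpha\geq0$ with $\gamma=\sum_{\alpha}k_\alpha>0$. Sums and products over $\alpha$ run through $R_+$. The Dunkl operators \cite{D1} and the weight are
\[
T_i=\frac{\partial}{\partial x_i}+\sum_\alpha k_\alpha\alpha_i\frac{1-\sigma_\alpha}{\alpha(x)},
\qquad w_k(x)=\prod_\alpha|\alpha(x)|^{2k_\alpha}.
\]
Let $\cP_n$ be the space of complex homogeneous polynomials of degree $n$, and let $\cH_n^k$ be the kernel of $\Delta_k=\sum_iT_i^2$ in $\cP_n$. Its dimension $d_n$ does not depend on $k$ and has the order $n^{N-2}$. Let $d\omega$ be the rotation-invariant probability measure on the unit sphere $S$, and let $\langle\cdot,\cdot\rangle_k$ be the inner product for the probability measure proportional to $w_k\,d\omega$. We use the following standard facts, for which see \cite{D1,D2,DX}.

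\begin{enumerate}
\item The form $[p,q]_k=p(T)\bar q\,|_{x=0}$, where $\bar q$ has the conjugate coefficients, is an inner product for which $T_i$ is the adjoint of $x_i$. For $f,g\in\cH_n^k$,
\begin{equation}\label{sphere}
[f,g]_k=2^n(N/2+\gamma)_n\langle f,g\rangle_k .
\end{equation}
\item The decomposition $\cP_n=\cH_n^k\oplus(x\cdot x)\cP_{n-2}$ is orthogonal for both inner products. The projection on the first summand is
\[
\pi_kp=\sum_{j\leq n/2}\frac{(x\cdot x)^j\Delta_k^jp}{4^jj!\,(2-n-N/2-\gamma)_j}.
\]
\item There is a unique degree-preserving linear isomorphism $V_k$ of the polynomials with $V_k1=1$ and $T_iV_k=V_k\partial_i$. It commutes with $W$, maps $\cH_n^0$ onto $\cH_n^k$, and satisfies
\begin{equation}\label{dual}
[V_kp,q]_k=[p,q]_0 .
\end{equation}
\end{enumerate}

Both $V_k$ and its inverse are given by finite formulas. Put $Z=\sum_\alpha k_\alpha(1-\sigma_\alpha)$, which acts by a scalar on each isotypic component of $W$. Since $\sum_ix_iT_i=n+Z$ on $\cP_n$, for $p\in\cP_n$ one has (see \cite{D3})
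\begin{equation}\label{rec}
V_kp=(n+Z)^{-1}\sum_ix_iV_k\partial_ip,\qquad
(V_k^{-1}p)(y)=\frac{1}{n!}\Big(\sum_iy_iT_i\Big)^np .
\end{equation}

The degree $0$ is trivial, and we assume $n\geq1$. The letters $C,c$ denote positive constants which depend only on $N$, $W$ and $k$, and never on $n$. The notation $A\asymp B$ means $cB\leq A\leq CB$. In the theorems, operator norms and adjoints refer to $[\cdot,\cdot]_0$ and $[\cdot,\cdot]_k$.

\subsection{The bases:}

\begin{definition}
For $a,b\in[0,1]$ and $M=1,2,\ldots$ let
\begin{align*}
\Phi_{b,a}&=\pi_{bk}\,V_{(a+b)k/2}\,V_{ak}^{-1}:\ \cH_n^{ak}\rightarrow\cH_n^{bk},\\
U_M&=\Phi_{1,\frac{M-1}{M}}\cdots\Phi_{\frac2M,\frac1M}\Phi_{\frac1M,0}:\ \cH_n^0\rightarrow\cH_n^k .
\end{align*}
In particular $U_1=\pi_kV_{k/2}$.
\end{definition}

These operators commute with $W$, preserve real polynomials, and are rational in $k$.

\begin{theorem}\label{main}
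For all $n,M\geq1$ and all $Y\in\cH_n^0$,
\[
e^{-C/M}[Y,Y]_0\leq[U_MY,U_MY]_k\leq[Y,Y]_0 .
\]
The limit $U=\lim_{M\to\infty}U_M$ exists and is a unitary operator from $\cH_n^0$ onto $\cH_n^k$, and $\|U-U_M\|\leq C/M$.
\end{theorem}

Let $\{Y_j\}$ be any basis of $\cH_n^0$ which is orthonormal on the sphere, for example the classical basis of products of Gegenbauer polynomials. By (\ref{sphere}) the polynomials
\begin{equation}\label{basis}
h_j^{(M)}=\left(\frac{(N/2+\gamma)_n}{(N/2)_n}\right)^{1/2}U_MY_j
\end{equation}
form a basis of $\cH_n^k$ whose Gram matrix for $\langle\cdot,\cdot\rangle_k$ has all its eigenvalues in $[e^{-C/M},1]$. The limits $h_j=\lim_Mh_j^{(M)}$ form an orthonormal basis.

For the simplest illustration, let $W$ be generated by the sign-change of $x_1$. Then $[x_1,x_1]_k=1+2k$ and
\[
U_Mx_1=x_1\prod_{j=0}^{M-1}\frac{M+2jk}{M+(2j+1)k}\longrightarrow\frac{x_1}{\sqrt{1+2k}} .
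\]

\subsection{Norms:}

Let $X=\{z\in\mathbf{C}^N:z\cdot z=0,\ |z|=1\}$, and let $d\nu$ be its $O(N)$-invariant probability measure. The real and imaginary parts of $z\in X$ span a plane, and $(x\cdot z)^n$ is a planar harmonic polynomial. Put
\[
\rho(z)=\prod_\alpha\big(1+n|\alpha(z)|^2\big)^{k_\alpha/2},\qquad
\gamma_2=\max_{z\in X}\sum\{k_\alpha:\alpha(z)=0\}.
\]
Thus $\gamma_2$ is the largest total multiplicity of the mirrors containing one plane. It is positive when $W$ is irreducible of rank at least three.

\begin{theorem}\label{norms}
For $h\in\cH_n^k$, $Y\in\cH_n^0$ and $0\leq\theta\leq1$,
\begin{align*}
[h,h]_k&\asymp n!\,d_n\int_X|h|^2\rho^2\,d\nu,\\
[\pi_kV_{\theta k}Y,\pi_kV_{\theta k}Y]_k&\asymp n!\,d_n\int_X|Y|^2\rho^{2-4\theta}\,d\nu .
\end{align*}
The Gram matrix of the basis $\{\pi_kV_{\theta k}Y_j\}$ has condition number $\asymp n^{|1-2\theta|\gamma_2}$.
\end{theorem}

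The values $\theta=1$ and $\theta=0$ give the two known bases $\{V_kY_j\}$ and $\{\pi_kY_j\}$. When $\gamma_2>0$, the value $\theta=\frac12$ is the only one with bounded condition number.

\subsection{Action of the angular momenta:}

The operators $L_{ij}^k=x_iT_j-x_jT_i$ are skew-adjoint and commute with $\Delta_k$ and $x\cdot x$ (see \cite{FH}). For $i\neq j$ the norm of $L_{ij}^0$ on $\cH_n^0$ is $n$.

\begin{theorem}\label{ang}
On $\cH_n^0$ one has $\|U^{-1}L_{ij}^kU-L_{ij}^0\|\leq C\sqrt n$.
\end{theorem}

The classical basis $\{Y_j\}$ consists of joint eigenfunctions of the commuting operators $\sum_{i<l\leq m}(L_{il}^0)^2$, $2\leq m\leq N$, whose norms have the order $n^2$. Therefore $\{h_j\}$ consists of joint eigenfunctions of commuting self-adjoint operators which have integer eigenvalues and differ from $\sum_{i<l\leq m}(x_iT_l-x_lT_i)^2$ by $O(n^{3/2})$.

\section{Calculus on the Manifold of Planes}

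From here on a real index $s$ stands for the multiplicity $sk$, so that we write $V_s,\pi_s,\cH_n^s$ and $[\cdot,\cdot]_s$. Put $s_0=\min(1,1/(8\gamma))$. All constants are uniform in $s$ and in the other parameters over the stated ranges.

\subsection{The intertwining operator as a Laplace transform:}

On $(\mathbf{C}^N)^{\otimes n}$ define
\[
Z_j=\sum_\alpha k_\alpha\big(1-\sigma_\alpha^{\otimes j}\otimes1^{\otimes(n-j)}\big),\qquad1\leq j\leq n .
\]
These are real symmetric matrices with $0\leq Z_j\leq2\gamma$. By the invariance of $k$, the matrix $Z_j$ commutes with $g^{\otimes l}\otimes1^{\otimes(n-l)}$ for $g\in W$ and $l\geq j$. Hence the $Z_j$ commute with each other. For $s>-1/(2\gamma)$ let
\begin{equation}\label{laplace}
G_s=\prod_{j=1}^n\Big(1+\frac sjZ_j\Big)^{-1}=\int_{\mathbf{R}_+^n}e^{-s\tau(t)}e^{-t_1-\cdots-t_n}\,dt,
\qquad\tau(t)=\sum_{j=1}^n\frac{t_j}{j}Z_j,
\end{equation}
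and let $E_{s,n}(x,y)=(G_sx^{\otimes n})\cdot y^{\otimes n}/n!$, with $E_{s,0}=1$. When $Z$ acts on the variable $x$,
\begin{equation}\label{euler}
(n+sZ)E_{s,n}(x,y)=(x\cdot y)E_{s,n-1}(x,y).
\end{equation}
For $s\geq0$, comparison with (\ref{rec}) shows that $V_s(x\cdot y)^n=n!E_{s,n}(x,y)$. Equivalently, if $p(x)=x^{\otimes n}\cdot\hat p$ with a symmetric tensor $\hat p$, then $V_sp(x)=x^{\otimes n}\cdot G_s\hat p$. We take this as the definition of $V_s$ for $-1/(2\gamma)<s<0$. These negative values are needed only to obtain estimates which hold up to $s=0$. In all cases
\begin{equation}\label{tensor}
[V_sp,q]_0=n!\,(G_s\hat p)\cdot\overline{\hat q}.
\end{equation}

\subsection{An estimate for the kernel:}

For $s\geq-s_0$ one has $\|G_s\|\leq(4/3)^n$, so the Dunkl kernel $E_s=\sum_nE_{s,n}$ is entire. For real arguments and $s\geq0$ the next lemma is a form of the Gaussian heat kernel bound in \cite{ADH}. We need complex arguments and both signs of $s$. The energy method along a ray goes back to de Jeu \cite{J}; see \cite{RJ,L} for other estimates derived from such differential systems.

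\begin{lemma}\label{kernel}
For $-s_0\leq s\leq2$ and $z,\xi\in\mathbf{C}^N$, with $\ell=\min_{g\in W}|gz-\xi|$,
\[
|E_s(z,\bar\xi)|\leq Ce^{(|z|^2+|\xi|^2)/2}\,e^{-\ell^2/4}\prod_\alpha\big(1+|\alpha(z)|^2\big)^{-sk_\alpha}.
\]
\end{lemma}

\begin{proof}
Define $f(t)\in\mathbf{C}^W$ by $f_g(t)=e^{-t(|z|^2+|\xi|^2)/2}E_s(tgz,\bar\xi)$. Let $\sigma_\alpha$ act on $\mathbf{C}^W$ by $(\sigma_\alpha f)_g=f_{g\sigma_\alpha}$. Then $0\leq Z\leq2\gamma$, and $Z$ commutes with every $\sigma_\alpha$. Equation (\ref{euler}) and the invariance of $k$ give
\[
f_g'=-\lambda_gf_g-\frac st(Zf)_g,\qquad\lambda_g=\tfrac12(|z|^2+|\xi|^2)-gz\cdot\bar\xi ,
\]
and $2\re\lambda_g=|gz-\xi|^2$. Put
\[
r_\alpha=|\alpha(z)|,\qquad y_\alpha=(1-\sigma_\alpha)f,\qquad q=\sum_g|gz-\xi|^2|f_g|^2\geq\ell^2|f|^2 .
\]
Then
\begin{equation}\label{energy}
(|f|^2)'=-q-\frac st\sum_\alpha k_\alpha|y_\alpha|^2 .
\end{equation}
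A root with $r_\alpha=0$ has $y_\alpha=0$ and is omitted from now on. Call $\alpha$ large at time $t$ if $tr_\alpha^2\geq1$, and small otherwise. The function $\beta(t)=\sum_\alpha\min(r_\alpha^2,t^{-2}r_\alpha^{-2})$ satisfies $\int_0^\infty\beta\leq2|R_+|$.

Since $|gz-\xi|+|g\sigma_\alpha z-\xi|\geq\sqrt2\,r_\alpha$, we have $\sum_g|f_g||f_{g\sigma_\alpha}|\leq\sqrt{2q}\,|f|/r_\alpha$. Hence a large root contributes at most
\[
-\frac{2sk_\alpha}{t}|f|^2+\frac{C\sqrt q\,|f|}{tr_\alpha}\leq-\frac{2sk_\alpha}{t}|f|^2+\frac{q}{4|R_+|}+C\beta|f|^2
\]
to (\ref{energy}). If $s\geq0$ the small roots contribute nothing positive, and $\cE=|f|^2$ satisfies
\begin{equation}\label{gronwall}
\cE'\leq\Big(-\frac{\ell^2}{2}-\frac{2s}{t}\sum_{\alpha\text{ large}}k_\alpha+C\beta\Big)\cE .
\end{equation}

If $s<0$ we use instead
\[
\cE=|f|^2+\frac{1}{32|R_+|}\sum_{\alpha\text{ small}}\frac{|y_\alpha|^2}{tr_\alpha^2}.
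\]
A small root then contributes at most $Cr_\alpha^2\cE\leq C\beta\cE$ to (\ref{energy}). The vector $y_\alpha$ satisfies the same equation as $f$, with the additional term $e_g=\alpha(z)(g\alpha\cdot\bar\xi)f_{g\sigma_\alpha}$ on the right. Because $|g\alpha\cdot\bar\xi|\leq r_\alpha+\sqrt2\,|g\sigma_\alpha z-\xi|$, we have $|e|^2\leq r_\alpha^2(2r_\alpha^2|f|^2+4q)$. Since $4|s|\gamma\leq\frac12$,
\[
(|y_\alpha|^2)'\leq-\ell^2|y_\alpha|^2+\frac{|y_\alpha|^2}{2t}+2|y_\alpha||e|
\leq-\ell^2|y_\alpha|^2+\frac{|y_\alpha|^2}{t}+2t|e|^2,
\]
and therefore
\[
\Big(\frac{|y_\alpha|^2}{tr_\alpha^2}\Big)'\leq-\ell^2\frac{|y_\alpha|^2}{tr_\alpha^2}+4r_\alpha^2|f|^2+8q .
\]
Adding up the contributions, the coefficient of $q$ in $\cE'$ is at most $-1+\frac14+\frac14$. So (\ref{gronwall}) holds again, except at the times when a root becomes large, and there $\cE$ can only jump downward.

In both cases $\cE(0+)=|W|$, because $y_\alpha=O(t)$. Integration of (\ref{gronwall}) over $(0,1]$ gives
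\[
|f(1)|^2\leq Ce^{-\ell^2/2}\prod_\alpha\max(1,r_\alpha^2)^{-2sk_\alpha}.\qedhere
\]
\end{proof}

\subsection{Local operators:}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and the norm of $L^2(X,d\nu)$. We recall the classical realization of harmonics on the null cone (see \cite{BT}). For $\xi\in X$ the polynomial $(x\cdot\bar\xi)^m$ is in $\cH_m^0$, and $[u,(x\cdot\bar\xi)^m]_0=m!\,u(\xi)$ for $u\in\cH_m^0$. So $\sum_i|u_i(\xi)|^2=1/m!$ for a $[\cdot,\cdot]_0$-orthonormal basis $\{u_i\}$. Since $\cH_m^0$ is irreducible under $O(N)$, it follows that
\begin{equation}\label{cone}
[u,v]_0=m!\,d_m(u,v),\qquad u,v\in\cH_m^0 .
\end{equation}
We identify $\cH_m^0$ with its restriction to $X$. The orthogonal projection of $L^2(X)$ onto it is
\begin{equation}\label{szego}
P_mf(x)=d_m\int_X(x\cdot\bar\xi)^mf(\xi)\,d\nu(\xi),
\end{equation}
and we write $P=P_n$. For $z,\xi\in X$ let
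\[
\delta(z,\xi)=\min_{\vartheta\in\mathbf{R}}|e^{i\vartheta}z-\xi|,\qquad D(z,\xi)=\min_{g\in W}\delta(gz,\xi).
\]
Then $|z\cdot\bar\xi|=1-\delta(z,\xi)^2/2$. For $a=(a_\alpha)\in\mathbf{R}^{R_+}$ put $\varrho_a=\prod_\alpha(1+n|\alpha(z)|^2)^{a_\alpha/2}$, so that $\rho^s=\varrho_{sk}$. The function $r\mapsto\frac12\log(1+r^2)$ has Lipschitz constant $\frac12$. Hence, for $0<\eta\leq1$,
\begin{equation}\label{slow}
\Big|\log\frac{1+\eta^2n|\alpha(z)|^2}{1+\eta^2n|\alpha(\xi)|^2}\Big|\leq2\eta\sqrt n\,\delta(z,\xi).
\end{equation}
Since $\rho$ is $W$-invariant, this gives $|\log\rho(z)-\log\rho(\xi)|\leq\gamma\sqrt n\,D(z,\xi)$.

\begin{definition}
A family of integral operators on $L^2(X)$, indexed by $n$ and possibly by other parameters, is local if its kernels are bounded by $Cd_n\exp(-cnD(z,\xi)^2)$.
\end{definition}

\begin{lemma}\label{local}
Let $K$ be local.
\begin{enumerate}
\item $\|K\|\leq C$.
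\item Let $\varphi$ be real with $|\varphi(z)-\varphi(\xi)|\leq\varepsilon\sqrt n\,D(z,\xi)$ and $\varepsilon\leq2\gamma$. Then $e^\varphi Ke^{-\varphi}$ is local, and $\|e^\varphi Ke^{-\varphi}-K\|\leq C\varepsilon$.
\item For $a$ in a bounded set and $|m-n|\leq n/2$, the operator $\varrho_aP_m\varrho_{-a}$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=|z\cdot\bar\xi|$. For $t\geq\frac12$ one has $2(1-t)\geq\log(1/t)$. Thus $e^{-cn\delta^2}\leq e^{-cn}+t^{2m}$ for all $t$, with $m=\lfloor cn/2\rfloor$. By (\ref{cone}), $\int t^{2m}d\nu(\xi)=1/d_m$, so $d_n\int e^{-cn\delta^2}d\nu\leq C$. Summing over $W$ and applying the Schur test gives (1). For (2), the two kernels are the kernel of $K$ multiplied by factors of size at most $e^{2\gamma\sqrt nD}$ and $\varepsilon\sqrt nDe^{2\gamma\sqrt nD}$, respectively. Apart from $\varepsilon$, these are absorbed by halving $c$. In (3) the kernel is at most $d_m\exp(-m\delta^2/2+C\sqrt n\,\delta)$ by (\ref{slow}), and $\delta\geq D$.
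\end{proof}

\subsection{Action of $V_k$ on the manifold of planes:}

\begin{definition}
For $s>-1/(2\gamma)$ let $B_s$ be the operator $\pi_0V_s$ on $\cH_n^0$, and let $K_s=\rho^sB_sP\rho^s$ on $L^2(X)$. For $s\geq0$ and $h\in\cH_n^s$ let $\|h\|_s^2=[h,h]_s/(n!\,d_n)$.
\end{definition}

By (\ref{tensor}) the operator $B_s$ is positive definite. All the projections $\pi_s$ have the same kernel, which consists of polynomials vanishing on $X$. So they do not change values on $X$, and $\pi_s\pi_t=\pi_s$. In particular $\pi_s:\cH_n^0\to\cH_n^s$ has the inverse $\pi_0$, and $\pi_sB_s=V_s$ on $\cH_n^0$. With (\ref{dual}) this gives, for $s\geq0$ and $u\in\cH_n^0$,
\begin{equation}\label{gram}
\|V_su\|_s^2=(B_su,u),\qquad\|\pi_su\|_s^2=(B_s^{-1}u,u).
\end{equation}

\begin{proposition}\label{Klocal}
For $-s_0\leq s\leq2$ the operator $K_s$ is local.
\end{proposition}

\begin{proof}
By (\ref{szego}) the kernel of $B_sP$ is $n!\,d_nE_{s,n}(z,\bar\xi)$. The number $n^nE_{s,n}(z,\bar\xi)$ is the $n$th Fourier coefficient of $\vartheta\mapsto E_s(\sqrt ne^{i\vartheta}z,\sqrt n\,\bar\xi)$. Lemma \ref{kernel} and Stirling's formula give
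\[
n!\,|E_{s,n}(z,\bar\xi)|\leq C\sqrt n\,\rho(z)^{-2s}\sum_{g\in W}\int_0^{2\pi}\exp\big(-\tfrac n4|e^{i\vartheta}gz-\xi|^2\big)\,d\vartheta .
\]
Let $r=|gz\cdot\bar\xi|$. After a shift of $\vartheta$,
\[
|e^{i\vartheta}gz-\xi|^2=2-2r\cos\vartheta\geq(1-r)+\tfrac12(1-\cos\vartheta)=\tfrac12\delta(gz,\xi)^2+\sin^2\tfrac\vartheta2 .
\]
So the integral is at most $Cn^{-1/2}e^{-nD(z,\xi)^2/8}$. Thus $\rho^{2s}B_sP$ is local, and Lemma \ref{local}(2) with $\varphi=-s\log\rho$ finishes the proof.
\end{proof}

\section{Properties of the harmonic polynomials}

We first compare the norms, then prove that the product $U_M$ converges, and finally treat the angular momenta.

\subsection{Norms:}

Let $\kappa_m^2=m!\,d_m/(2^m(N/2)_m)$. By (\ref{sphere}) and (\ref{cone}), $\int_S|u|^2d\omega=\kappa_m^2\|u\|^2$ for $u\in\cH_m^0$. Fix an integer $m_0\geq\max_\alpha k_\alpha$.

\begin{lemma}\label{restrict}
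For $a\in[0,m_0]^{R_+}$ and $u\in\cH_n^0$,
\[
\int_S|u(x)|^2\prod_\alpha\big|\sqrt n\,\alpha(x)\big|^{2a_\alpha}d\omega(x)\leq C\kappa_n^2\|\varrho_au\|^2 .
\]
\end{lemma}

\begin{proof}
This is clear for $n\leq2m_0|R_+|$, so suppose $n$ is larger. First let the $a_\alpha$ be integers. We prove the inequality by induction on $|a|=\sum a_\alpha$, for all $u\in\cH_m^0$ with $|m-n|\leq m_0|R_+|-|a|$. For $a=0$ it holds because $\kappa_m\asymp\kappa_n$. Otherwise choose $\alpha$ with $a_\alpha\geq1$, and let $a'$ be $a$ with this entry lowered by one. Write
\[
\alpha(x)u=u_++(x\cdot x)u_-,\qquad u_-=\frac{\partial_\alpha u}{2m+N-2},\qquad u_\pm\in\cH_{m\pm1}^0 .
\]
On $X$ we have $u_+=\alpha(z)u$. For $v\in\cH_{m-1}^0$ we have $[\partial_\alpha u,v]_0=[u,\pi_0(\alpha v)]_0$, and so by (\ref{cone})
\[
u_-=\frac{m\,d_m}{(2m+N-2)\,d_{m-1}}\,P_{m-1}\big(\overline{\alpha(z)}\,u\big).
\]
The coefficient is bounded. Lemma \ref{local} now gives $\sqrt n\,\|\varrho_{a'}u_\pm\|\leq C\|\varrho_au\|$. Since $\alpha(x)u=u_++u_-$ on $S$, the induction hypothesis for $a'$ gives the inequality for $a$.

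For the remaining $a$ we interpolate with change of measure \cite{SW}. Consider the operator
\[
f\longmapsto\prod_\alpha|\sqrt n\,\alpha(x)|^{a_\alpha}\,P(\varrho_{-a}f)(x)
\]
from $L^2(X)$ to $L^2(S)$. For integer $a$ its norm is at most $C\kappa_n$, by the first part and Lemma \ref{local}. It is analytic in $a$, and its norm depends only on $\re a$. By the three lines theorem the logarithm of the norm is convex on $[0,m_0]^{R_+}$, so the bound holds on the whole cube. Take $f=\varrho_au$.
\end{proof}

\begin{proposition}\label{forms}
For $0\leq s\leq1$ and $u\in\cH_n^0$,
\[
(B_s^{-1}u,u)\asymp\|\rho^su\|^2,\qquad(B_su,u)\asymp\|\rho^{-s}u\|^2 .
\]
\end{proposition}

\begin{proof}
Proposition \ref{Klocal} gives $(B_su,u)=(K_s\rho^{-s}u,\rho^{-s}u)\leq C\|\rho^{-s}u\|^2$. It also gives $\|\rho^sB_s^{1/2}P\|^2=\|K_s\|\leq C$, and hence $\|\rho^su\|^2\leq C(B_s^{-1}u,u)$.

The projection $\pi_s$ is orthogonal for $\langle\cdot,\cdot\rangle_s$, and $(N/2+s\gamma)_n\leq Cn^{s\gamma}(N/2)_n$. By (\ref{gram}), (\ref{sphere}) and Lemma \ref{restrict},
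\[
(B_s^{-1}u,u)=\|\pi_su\|_s^2\leq C\kappa_n^{-2}n^{s\gamma}\int_S|u|^2w_{sk}\,d\omega\leq C\|\rho^su\|^2 .
\]
Finally put $v=P(\rho^{-2s}u)$. Then $\|\rho^sv\|\leq C\|\rho^{-s}u\|$ by Lemma \ref{local}, and
\[
\|\rho^{-s}u\|^2=(u,v)\leq(B_su,u)^{1/2}(B_s^{-1}v,v)^{1/2}\leq C(B_su,u)^{1/2}\|\rho^{-s}u\|.\qedhere
\]
\end{proof}

A comparison of quadratic forms does not control products of the operators $B_s$, which need not commute. For that we need the following stronger statement. Its proof is the conjugation argument of Combes and Thomas \cite{CT}.

\begin{proposition}\label{shift}
For $0\leq s\leq1$, $|b|\leq1$ and $u\in\cH_n^0$,
\[
\|\rho^{b+s}B_su\|\asymp\|\rho^{b-s}u\| .
\]
\end{proposition}

\begin{proof}
The upper bound holds because $\rho^bK_s\rho^{-b}$ is local. For $b=0$ the lower bound follows from
\[
c\|\rho^{-s}u\|^2\leq(B_su,u)\leq\|\rho^sB_su\|\,\|\rho^{-s}u\| .
\]
Apply this to $u=P(\rho^sg)$. With the local operator $Q=\rho^{-s}P\rho^s$ we obtain $\|Qg\|\leq C\|K_sg\|$ for all $g\in L^2(X)$.

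For general $b$, and $0<\eta\leq1$, let $\varphi=\frac b2\sum_\alpha k_\alpha\log(1+\eta^2n|\alpha(z)|^2)$. This function is $W$-invariant, so by (\ref{slow}) Lemma \ref{local}(2) applies with $\varepsilon=\gamma\eta$. Given $u\in\cH_n^0$, put $g=e^\varphi\rho^{-s}u$. Then $g=e^\varphi Qe^{-\varphi}g$, and so
\[
\|g\|\leq\|Qg\|+C\eta\|g\|\leq C\|K_sg\|+C\eta\|g\|\leq C_1\|e^\varphi K_se^{-\varphi}g\|+C_1\eta\|g\|,
\]
where $C_1\geq1$ is independent of $\eta$. Fix $\eta=1/(2C_1)$. We obtain
\[
\|e^\varphi\rho^{-s}u\|\leq2C_1\|e^\varphi\rho^sB_su\|,
\]
and $e^\varphi\asymp\rho^b$ for this fixed $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norms}]
For $h\in\cH_n^k$ put $u=\pi_0h$. Then $h=\pi_1u$, and $h=u$ on $X$. The first formula follows from (\ref{gram}) and Proposition \ref{forms}. For the second, $\pi_1V_\theta Y=\pi_1B_\theta Y$, and Proposition \ref{shift} with $s=\theta$ and $b=1-\theta$ gives
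\[
\|\pi_1V_\theta Y\|_1\asymp\|\rho B_\theta Y\|\asymp\|\rho^{1-2\theta}Y\| .
\]

Let $\xi\in X$ and $Y_\xi=(x\cdot\bar\xi)^n$, so that $\|Y_\xi\|^2=1/d_n$. For $|b|\leq1$, the inequality (\ref{slow}) and the integral estimate in the proof of Lemma \ref{local} give $\|\rho^bY_\xi\|\leq C\rho(\xi)^b\|Y_\xi\|$. Together with $\|Y_\xi\|^2\leq\|\rho^bY_\xi\|\|\rho^{-b}Y_\xi\|$ this shows
\begin{equation}\label{planar}
\|\rho^bY_\xi\|\asymp\rho(\xi)^b\|Y_\xi\| .
\end{equation}
Hence the condition number is $\asymp(\max\rho^2/\min\rho^2)^{|1-2\theta|}$. Clearly $\max\rho^2\asymp n^\gamma$ and $\min\rho^2\leq Cn^{\gamma-\gamma_2}$. By compactness there is $c>0$ such that, for each $z\in X$, the roots with $|\alpha(z)|<c$ have a common zero in $X$. Their total multiplicity is then at most $\gamma_2$, and so $\min\rho^2\asymp n^{\gamma-\gamma_2}$.
\end{proof}

For example, take type $B_N$ with the parameters $k,k_1$ of \cite{D4}. The planar harmonic polynomials of that paper span the same space as $h_\pm=V_k(x_1\pm ix_2)^n$. By (\ref{gram}), Proposition \ref{forms} and (\ref{planar}),
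\[
[h_\pm,h_\pm]_k\asymp2^nn!\,n^{-2k_1-(4N-6)k}.
\]
This gives the order of growth of the norms which are expressed there by ${}_4F_3$-series.

\subsection{Convergence of the product:}

We place all the spaces $\cH_n^s$ isometrically in one Hilbert space, in such a way that $U_M$ becomes a product of orthogonal projections. The limit is then a parallel transport in the sense of Kato \cite{K}.

Let $\cK$ be the space of $(\mathbf{C}^N)^{\otimes n}$-valued functions on $\mathbf{R}_+^n$ which are square integrable for $e^{-t_1-\cdots-t_n}dt$. For $\re\zeta>-1/(2\gamma)$ define
\[
J_\zeta:\cH_n^0\to\cK,\qquad(J_\zeta u)(t)=d_n^{-1/2}e^{-\zeta\tau(t)/2}\hat u .
\]
This is analytic in $\zeta$. By (\ref{laplace}) and (\ref{tensor}), for real $a,b$,
\begin{equation}\label{JJ}
\|J_\zeta u\|_\cK^2=(B_{\re\zeta}u,u),\qquad(J_au,J_bv)_\cK=(B_{(a+b)/2}u,v).
\end{equation}
For $0\leq s\leq1$ the map $I_s=J_sV_s^{-1}$ is therefore an isometry of $(\cH_n^s,\|\cdot\|_s)$ into $\cK$. Let $\Pi_s=I_sI_s^*$ be the orthogonal projection onto its range. By (\ref{dual}), for $u,v\in\cH_n^0$,
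\[
[\pi_bV_{(a+b)/2}u,V_bv]_b=[V_{(a+b)/2}u,v]_0=n!\,d_n(J_au,J_bv)_\cK .
\]
This says that
\begin{equation}\label{zeno}
\Phi_{b,a}=I_b^*I_a,\qquad U_M=I_1^*\,\Pi_1\Pi_{\frac{M-1}{M}}\cdots\Pi_{\frac1M}\Pi_0\,I_0 .
\end{equation}
The next estimate is obtained by the Cauchy integral device which Coifman, Rochberg and Weiss \cite{CRW} used for commutators.

\begin{proposition}\label{lip}
There is a constant $\Lambda\geq1$, independent of $n$, such that
\[
\|(1-\Pi_t)\Pi_s\|\leq\Lambda|t-s|,\qquad s,t\in[0,1].
\]
\end{proposition}

\begin{proof}
Fix $s$ and $u\in\cH_n^0$, and consider the analytic function $F(\zeta)=J_\zeta P(\rho^{\zeta-s}u)$ with values in $\cK$. Let $a=\re\zeta\in[-s_0,2]$ and $f=\rho^{\zeta-a-s}u$. By (\ref{JJ}) and Propositions \ref{Klocal} and \ref{forms},
\[
\|F(\zeta)\|_\cK^2=(K_af,f)\leq C\|\rho^{-s}u\|^2\leq C\|J_su\|_\cK^2 .
\]
Cauchy's estimate on discs of radius $s_0$ gives $\|F'\|_\cK\leq C\|J_su\|_\cK$ on $[0,1]$. Now $F(s)=J_su$, and $F(t)$ lies in the range of $\Pi_t$. Thus
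\[
\|(1-\Pi_t)J_su\|_\cK\leq\|F(s)-F(t)\|_\cK\leq C|t-s|\,\|J_su\|_\cK .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{zeno}) each $U_M$ is a contraction. For $0\leq a\leq b\leq1$ and $u\in\cH_n^0$, Propositions \ref{forms} and \ref{shift} give
\[
\|\Phi_{b,a}V_au\|_b\asymp\|\rho^bB_{(a+b)/2}u\|\asymp\|\rho^{-a}u\|\asymp\|V_au\|_a .
\]
So $\|U_MY\|_1\geq c^M\|Y\|$, which proves the lower bound for $M<2\Lambda^2$. For $M\geq2\Lambda^2$, Proposition \ref{lip} and the Pythagorean theorem give
\[
\|U_MY\|_1^2\geq(1-\Lambda^2/M^2)^M\|Y\|^2\geq(1-\Lambda^2/M)\|Y\|^2\geq e^{-2\Lambda^2/M}\|Y\|^2 .
\]

Next let $a=t_0<\cdots<t_l=b$. From $\Pi_{t_l}\cdots\Pi_{t_0}$ remove the factors $\Pi_{t_1},\ldots,\Pi_{t_{l-1}}$ in this order. The removal of $\Pi_{t_j}$ changes the product by at most
\[
\|\Pi_{t_{j+1}}(1-\Pi_{t_j})\Pi_a\|\leq\Lambda^2(t_{j+1}-t_j)(t_j-a).
\]
Summing over $j$ gives $\|\Pi_{t_l}\cdots\Pi_{t_0}-\Pi_b\Pi_a\|\leq\Lambda^2(b-a)^2/2$. Apply this in each of the $M$ intervals of length $1/M$. It follows that
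\[
\|U_{MM'}-U_M\|\leq\frac{\Lambda^2}{2M}
\]
for all $M,M'$. Hence $\{U_M\}$ is a Cauchy sequence, and its limit satisfies $\|U-U_M\|\leq\Lambda^2/(2M)$. By the first part $U$ is an isometry. It is onto because the dimensions agree.
\end{proof}

\subsection{The action of $x_iT_j-x_jT_i$:}

Let $\Theta_\alpha u=(u-\sigma_\alpha u)/\alpha(x)$.

\begin{lemma}\label{diff}
The operator $n^{-1/2}\Theta_\alpha P$ is local.
\end{lemma}

\begin{proof}
The kernel of $\Theta_\alpha P$ is $d_n\big((z\cdot\bar\xi)^n-(\sigma_\alpha z\cdot\bar\xi)^n\big)/\alpha(z)$. Let $\delta$ be the smaller of $\delta(z,\xi)$ and $\delta(\sigma_\alpha z,\xi)$. Then the kernel is bounded by
\[
d_n(1-\delta^2/2)^{n-1}\min\big(2/|\alpha(z)|,\ n|\alpha(\xi)|\big).
\]
Since $|\alpha(\xi)|\leq|\alpha(z)|+\sqrt2\,\delta$, the minimum is at most $2\sqrt n(1+\sqrt n\,\delta)$; to see this, separate the cases $\sqrt n|\alpha(z)|\geq1$ and $\sqrt n|\alpha(z)|<1$. Finally $\delta\geq D(z,\xi)$.
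\end{proof}

\begin{proof}[Proof of Theorem \ref{ang}]
We transfer everything to $\cH_n^0$ by means of $\pi_s$. Write $|u|_s^2=(B_s^{-1}u,u)$ for the transferred norm. One has $\pi_0\Phi_{b,a}\pi_a=B_{(a+b)/2}B_a^{-1}$, and for fixed $n$ this equals
\[
1+(b-a)\Gamma_a+O((b-a)^2),\qquad\Gamma_s=\tfrac12B_s'B_s^{-1}.
\]
Therefore $\pi_0U=\Psi_1$, where $\Psi_s'=\Gamma_s\Psi_s$ and $\Psi_0=1$. The derivative of $\Psi_s^*B_s^{-1}\Psi_s$ vanishes, so $|\Psi_su|_s=\|u\|$.

Let $A_s=\pi_0L_{ij}^s\pi_s$. Since $L_{ij}^s$ commutes with $x\cdot x$, we have $A_s=\pi_0L_{ij}^s=L_{ij}^0+sA'$ on $\cH_n^0$, with
\[
A'=\pi_0\sum_\alpha k_\alpha(x_i\alpha_j-x_j\alpha_i)\Theta_\alpha .
\]
Lemmas \ref{diff} and \ref{local} and Proposition \ref{forms} give
\begin{equation}\label{Aprime}
|A'u|_s\leq C\sum_\alpha\|\rho^s\Theta_\alpha u\|\leq C\sqrt n\,\|\rho^su\|\leq C\sqrt n\,|u|_s .
\end{equation}
The operator $A_s$ is skew-adjoint for $|\cdot|_s$, that is, $A_sB_s+B_sA_s^*=0$. Differentiate this equation and multiply on the right by $B_s^{-1}$. The result is
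\[
2(A_s\Gamma_s-\Gamma_sA_s)=-A'-A^\dagger,
\]
where $A^\dagger=B_s(A')^*B_s^{-1}$ is the adjoint of $A'$ for $|\cdot|_s$. Consequently
\[
\frac{d}{ds}\big(\Psi_s^{-1}A_s\Psi_s\big)=\Psi_s^{-1}\big(A'+A_s\Gamma_s-\Gamma_sA_s\big)\Psi_s=\tfrac12\Psi_s^{-1}(A'-A^\dagger)\Psi_s .
\]
By (\ref{Aprime}) this has norm at most $C\sqrt n$. Integrate from $0$ to $1$, and note that $\Psi_1^{-1}A_1\Psi_1=U^{-1}L_{ij}^kU$.
\end{proof}

\section{Discussion}

The product $U_M$ reaches the accuracy $\varepsilon$ with $O(1/\varepsilon)$ factors. If one only wants some orthonormal basis, Theorem \ref{main} gives a faster formula. By (\ref{zeno}), $U_1^*=\pi_0V_{k/2}V_k^{-1}$, and $e^{-C}\leq U_1^*U_1\leq1$. The symmetric orthonormalization
\[
U_1(U_1^*U_1)^{-1/2}=\sum_{j=0}^\infty\frac{(\frac12)_j}{j!}\,U_1(1-U_1^*U_1)^j
\]
is unitary, and the series converges geometrically with a ratio independent of $n$. So $O(\log(1/\varepsilon))$ applications of the operators in Section 2 suffice in every degree.

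\subsection{Applications:}

Since $U_M$ and $U$ commute with $W$, the results hold on each isotypic component, in particular on the invariants. Adjoin a coordinate $x_{N+1}$ and its sign-change, with multiplicity $\mu\geq0$. The harmonic polynomials which are even in $x_{N+1}$ correspond to the orthogonal polynomials on the unit ball for the weight $w_k(x)(1-|x|^2)^{\mu-1/2}$. If $W$ contains all sign-changes, those which are even in every variable correspond, under $y_i=x_i^2$, to orthogonal polynomials on the simplex (see \cite{DX}). Thus (\ref{basis}) gives uniform Riesz bases, and in the limit orthonormal bases, on the ball and on the simplex.

Let $\psi$ be the ground state of the spin Calogero model of $W$ with oscillator frequency one, and write $h_{n,j}$ for the polynomials $h_j$ of degree $n$. With the Laguerre polynomials $L_m^{(c)}$, the functions
\[
L_m^{(n+\gamma+N/2-1)}(|x|^2)\,h_{n,j}(x)\,\psi(x),\qquad m,n\geq0,\quad1\leq j\leq d_n,
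\]
form a complete orthogonal system of wave functions which separates the radial and angular variables. It carries the quantum numbers of the isotropic oscillator in $\mathbf{R}^N$. Conjugation by $U$ extends the action of $W$ to a unitary representation of $O(N)$ commuting with the Hamiltonian. By Theorem \ref{ang} its generators are the Dunkl angular momenta, up to a relative error $O(n^{-1/2})$. The min-max principle also shows that the ordered eigenvalues of $\sqrt{-1}\,(x_iT_j-x_jT_i)$ on $\cH_n^k$ are within $C\sqrt n$ of the corresponding integer eigenvalues for $k=0$.

\subsection{Further work:}

We do not claim that the commuting operators obtained from $U$ are differential-difference operators. So the search for Liouville charges of the angular Calogero model inside the algebra of Feigin and Hakobyan \cite{FH} is not settled by these results. It would be useful for computation to know how the constant in Theorem \ref{main} depends on $N$ and $k$. The system $\Psi_s'=\frac12B_s'B_s^{-1}\Psi_s$ has rational coefficients, and a study of its monodromy should decide for which groups and degrees the operator $U$ is an algebraic function of the multiplicity.

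\end{document}
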